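\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sslash}{/\!\!/}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cotangent criterion for ind-$d$-smooth ring maps}
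\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $d\ge1$, a map of animated rings is ind-$d$-smooth if and only if its cotangent complex has tor-amplitude in $[0,d]$. This is a version of Popescu's theorem with no Noetherian or finiteness hypothesis. For $d=1$ it identifies quasi-lci algebras with filtered colimits of Koszul complexes, and it characterizes quasisyntomic rings. For $d=0$ we show that no criterion of this kind exists: ind-smoothness is local for the Nisnevich topology, but it does not descend along $\mathbb{R}\to\mathbb{C}$, and it detects obstructions to rationality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
By a theorem of Lazard \cite{lazard}, a module is flat exactly when it is a filtered colimit of finite free modules. The counterpart for algebras is Popescu's desingularization theorem. Combined with Andr\'e's homological description of regular maps, it reads as follows.

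\begin{theorem}[{\cite[Theorem 1.8]{popescu}}; \cite{andre}]\label{popescu}
A map $R\to A$ of classical Noetherian rings is ind-smooth, that is, a filtered colimit of smooth maps, if and only if $\L_{A/R}$ is a flat $A$-module placed in degree $0$.
\end{theorem}

Unlike Lazard's theorem, this has a finiteness hypothesis, which most rings of $p$-adic geometry fail. Tang \cite[\S1.1]{tang} raised the question of what, if anything, replaces Theorem \ref{popescu} for arbitrary rings. He also made ind-smoothness the term $d=0$ of a sequence of conditions indexed by $d\ge0$. We answer his question for every $d\ge1$: the Noetherian hypothesis can simply be deleted. For $d=0$ we show that there is no answer of this shape.

The case $d=1$ concerns complete intersections. By a \emph{Koszul quotient} over $R$ we mean an animated $R$-algebra $R[x_1,\ldots,x_n]\sslash(f_1,\ldots,f_r)$. Its underlying complex is the Koszul complex of the polynomials $f_i$.

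\begin{theorem}\label{main-classical}
Let $R\to A$ be any map of classical rings. Then $A$ is a filtered colimit of Koszul quotients over $R$ if and only if $\pi_i(\L_{A/R}\otimes_AN)=0$ for all $i\ge2$ and all classical $A$-modules $N$.
\end{theorem}

Maps with this vanishing property are called \emph{quasi-lci}. They include Avramov's complete intersection maps of Noetherian rings \cite{avramov}, all extensions of valuation rings \cite[Theorem 6.5.8]{gr}, and all maps from a smooth $\F_p$-algebra to a perfect one. Among non-Noetherian rings, approximation by complete intersections has been studied for valuation rings, using their special structure. For example, Popescu \cite{popescu-ci} obtains it, with classical complete intersections, for extensions of valuation rings with Henselian target under conditions on the residue fields and value groups.

Bhatt, Morrow and Scholze introduced quasisyntomic rings as a substitute for complete intersections of finite type, defining them by a condition on the cotangent complex \cite[\S4]{bms}. It turns out that they are all built from objects of finite type.

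\begin{corollary}\label{quasisyntomic}
A classical $p$-complete ring with bounded $p^\infty$-torsion is quasisyntomic if and only if it is the derived $p$-completion of a filtered colimit of Koszul quotients over $\Z$.
\end{corollary}

To state the general result, we recall Tang's definition and his main theorem.

\begin{definition}[{\cite[Definition 1.5]{tang}}]
Let $d\ge0$. An animated $R$-algebra is \emph{$d$-smooth} if it is compact and its cotangent complex has tor-amplitude in $[0,d]$. Filtered colimits of $d$-smooth algebras are called \emph{ind-$d$-smooth}. Over a classical ring, ind-$0$-smoothness is ind-smoothness.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{tang}}]\label{tang}
Let $d\ge0$, let $R\to A$ be a map of animated rings, and let $S\subseteq\pi_0(R)$ be multiplicative. If $S^{-1}R\to S^{-1}A$ and the maps $R/r\to A/r$ for $r\in S$ are ind-$d$-smooth, then so is $R\to A$.
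\end{theorem}

Here is our main theorem. Cell algebras are defined in Definition \ref{cell}. The finite ones of dimension $\le1$ are the Koszul quotients, so Theorem \ref{main-classical} is a special case.

\begin{theorem}\label{main}
Let $d\ge1$ and let $R\to A$ be any map of animated rings. The following are equivalent:
\begin{enumerate}
\item\label{m-smooth} $A$ is ind-$d$-smooth over $R$.
\item\label{m-tor} $\L_{A/R}$ has tor-amplitude in $[0,d]$.
\item\label{m-lift} Every map from a compact $R$-algebra to $A$ lifts along every $d$-connective map of $R$-algebras $C\to A$.
\item\label{m-cell} $A$ is a filtered colimit of finite cell $R$-algebras of dimension $\le d$.
\end{enumerate}
\end{theorem}

The proof does not use Theorem \ref{popescu} or Theorem \ref{tang}. Its main point is that (\ref{m-tor}) implies (\ref{m-lift}). The obstructions to lifting a given map $B\to A$ need not vanish. However, each of them can be killed by first lifting a larger compact algebra, so we lift all compact algebras in a single induction. For a fixed $B$, only finitely many obstructions matter.

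Theorem \ref{main} turns questions about ind-$d$-smoothness into linear algebra. For instance, it gives a new proof of Theorem \ref{tang} for $d\ge1$, as well as the following descent statements.

\begin{corollary}\label{descent}
Let $d\ge1$. A map $R\to A$ of animated rings is ind-$d$-smooth if either of the following holds:
\begin{enumerate}
\item its base change along some faithfully flat map $R\to R'$ is ind-$d$-smooth;
\item the strict Henselizations of $A$ at all maximal ideals are ind-$d$-smooth over $R$.
\end{enumerate}
\end{corollary}

Now consider $d=0$. It is well known that a flat cotangent complex does not imply ind-smoothness: the perfection of $\F_p[x,y]/(xy)$ has trivial cotangent complex but is not normal. One could still hope to repair Theorem \ref{popescu} by adding a suitable regularity condition. Any such condition that resembles geometric regularity would be local for the \'etale topology. We show that ind-smoothness is Nisnevich local but not \'etale local.

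\begin{theorem}\label{gluing}
Let $R\to A\to A'$ be maps of classical rings with $A'$ ind-smooth over $R$. Then $A$ is ind-smooth over $R$ in each of the following cases:
\begin{enumerate}
\item\label{g-formal} for some $f\in A$, the map of animated quotients $A/f\to A'/f$ is an isomorphism and $A[1/f]$ is ind-smooth over $R$;
\item\label{g-nis} $A\to A'$ is a Nisnevich cover.
\end{enumerate}
\end{theorem}

For a field $k$ and a classical $k$-algebra $E$, consider the graded subring
$$A_E=k\oplus\bigoplus_{\gamma\in\Q_{>0}}Et^\gamma\subseteq E[t^\gamma:\gamma\in\Q_{\ge0}].$$

\begin{theorem}\label{rationality}
Let $k$ be a field of characteristic $0$, and let $X$ be a smooth proper connected $k$-variety with function field $F$.
\begin{enumerate}
\item\label{r-rational} If $X$ is rational, then $A_F$ is a filtered colimit of polynomial $k$-algebras.
\item\label{r-obstruction} If $A_F$ is ind-smooth over $k$, then $X(k)\ne\varnothing$ and $\Br(k)\to\Br(X)$ is surjective.
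\item\label{r-flat} For every $X$, the complex $\L_{A_F/k}$ is a flat module in degree $0$.
\end{enumerate}
\end{theorem}

Taking for $X$ the real conic without real points, we obtain:

\begin{corollary}\label{no-descent}
There is a classical $\mathbb{R}$-algebra $A$ that is not ind-smooth, although $A\otimes_{\mathbb{R}}\mathbb{C}$ is a filtered colimit of polynomial $\mathbb{C}$-algebras.
\end{corollary}

So both parts of Corollary \ref{descent} fail for $d=0$, and no condition that is insensitive to finite separable extensions of the ground field can characterize ind-smoothness. Over $k=\mathbb{C}$, the algebra $A_F$ is ind-smooth for $X=\mathbb{P}^3$, but not for the unirational threefold of Artin and Mumford \cite{am}. We do not obtain an intrinsic criterion for $d=0$. In particular, we do not decide whether all valuation rings over $\F_p$ are ind-smooth.

\begin{remark}[Animated vs classical]
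When $R\to A$ in Theorem \ref{main-classical} is flat, one cannot in general replace Koszul quotients by syntomic algebras. Indeed, the absolute integral closure of $R=\F_p[x_1,x_2,x_3]$ is flat over $R$ and perfect, hence quasi-lci. Yet it is not a filtered colimit of flat finitely presented $R$-algebras \cite[\texttt{0ATE}]{stacks}. We do not know whether classical complete intersections always suffice when $R$ is $\Z$ or a field. They do suffice for perfect rings, by the following proposition.
\end{remark}

\begin{proposition}\label{perfect}
Every perfect $\F_p$-algebra is a filtered colimit of quotients of finitely generated polynomial $\F_p$-algebras by regular sequences.
\end{proposition}

\subsection{Conventions}
From now on, rings and modules are animated and categories are $\infty$-categories, unless we call them classical. Complexes are graded homologically, and modules are the connective complexes. A complex is \emph{$c$-connective} if its homotopy vanishes in degrees $<c$. A map is $c$-connective if its fiber is. An $A$-module $M$ has \emph{tor-amplitude in $[0,d]$} if $\pi_i(M\otimes_AN)=0$ for all $i>d$ and all classical $\pi_0(A)$-modules $N$.

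The quotient $A/r$ by an element is animated. Quotients by ideals, such as $A/(f_1,\ldots,f_r)$, are classical. We write $\map_A$ for the complex of $A$-linear maps. Lifts and factorizations are understood up to homotopy.

\subsection{Acknowledgements}
The question and the language of this paper come from \cite{tang}. The use of a skeleton in the proof of Theorem \ref{main} is modeled on Wall's dimension criterion for CW complexes \cite{wall}. For compact algebras, cell structures are read off from the cotangent complex in \cite[\S7.4.3]{ha} and \cite[Theorem 2.26]{tang}. Theorem \ref{gluing} rests on Theorem \ref{tang}. The auxiliary algebra $D$ in its proof is a variant of the one in Popescu's lifting lemma \cite[\S2]{popescu-valuation}, where passage to the completion is treated for valuation rings. The rings $A_E$ are instances of the classical $D+M$ construction.

\section{Animated ring theory}

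This section collects the standard tools that we need. For the foundations, see \cite[\S25]{sag}, \cite[\S5.1]{cs} and \cite[\S2]{tang}.

\subsection{Cell algebras}
The category of $R$-algebras is compactly generated, and a compact algebra over a compact $R$-algebra is compact over $R$.

\begin{lemma}[cf.\ {\cite[\texttt{07C3}]{stacks}}]\label{recognition}
Let $\mathcal{C}$ be a class of compact $R$-algebras. An $R$-algebra $A$ is a filtered colimit of members of $\mathcal{C}$ if and only if every map from a compact $R$-algebra to $A$ factors through a member of $\mathcal{C}$. In particular, such algebras are closed under filtered colimits.
\end{lemma}

\begin{proof}
The condition is necessary by compactness. Conversely, $A$ is the colimit of the filtered category $\mathcal{I}$ of compact $R$-algebras mapping to $A$. Let $\mathcal{J}\subseteq\mathcal{I}$ be the full subcategory on the members of $\mathcal{C}$. The condition implies that every finite diagram in $\mathcal{I}$ has a cocone with vertex in $\mathcal{J}$. Hence $\mathcal{J}$ and the categories $\mathcal{J}\times_{\mathcal{I}}\mathcal{I}_{B/}$ are filtered, and so weakly contractible. Thus $\mathcal{J}\to\mathcal{I}$ is cofinal by \cite[Theorem 4.1.3.1]{htt}.
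\end{proof}

The same statement holds for classical rings, with finitely presented algebras in place of compact ones.

Given a ring $P$ and a map of $P$-modules $M\to P$, put $P\sslash M=P\otimes_{\LSym_P(M)}P$, where the two structure maps are induced by $M\to P$ and by $0$. This construction commutes with base change and with filtered colimits in $M$. A $P$-algebra map $P\sslash M\to A$ is a nullhomotopy of $M\to P\to A$, and $\L_{(P\sslash M)/P}=M[1]\otimes_P(P\sslash M)$. See \cite[Definition 2.13--Proposition 2.18]{tang}.

\begin{definition}[Cell algebras]\label{cell}
A \emph{cell $R$-algebra of dimension $\le d$} is the last term of a sequence $P_0\to P_1\to\cdots\to P_d$, where $P_0$ is a polynomial $R$-algebra and $P_{i+1}=P_i\sslash M_i$ with $M_i$ a direct sum of copies of $P_i[i]$. It is \emph{finite} if $P_0$ has finitely many variables and all these direct sums are finite.
\end{definition}

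A finite cell algebra of dimension $\le d$ is compact, and its cotangent complex is an iterated extension of finite free modules in degrees $0,\ldots,d$. Hence it is $d$-smooth.

\begin{lemma}\label{skeleton}
Let $A$ be an $R$-algebra and $d\ge0$. There is a $d$-connective map of $R$-algebras $P_d\to A$, where $P_d$ is a filtered colimit of finite cell $R$-algebras of dimension $\le d$.
\end{lemma}

\begin{proof}
Let $P_0\to A$ be a surjection from a polynomial algebra. Suppose that $P_i\to A$ has been constructed, with $i$-connective fiber $I$. Choose a direct sum $M$ of copies of $P_i[i]$ and a map $M\to I$ that is surjective on $\pi_i$. This defines $P_{i+1}=P_i\sslash M$ together with a map to $A$.

The map $P_i\to P_{i+1}$ is a base change of the augmentation of $\LSym_{P_i}(M)$. The fiber $\bigoplus_{n\ge1}\LSym^n_{P_i}(M)$ of the augmentation is $i$-connective, so $I'=\fib(P_i\to P_{i+1})$ is $i$-connective too. The map $M\to I$ factors through $I'$, so $\pi_i(I')\to\pi_i(I)$ is surjective. Therefore $\fib(P_{i+1}\to A)=\cofib(I'\to I)$ is $(i+1)$-connective.

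Finally, $P_{i+1}$ is the filtered colimit of the algebras $P_i\sslash M'$, where $M'$ runs through the finite subsums of $M$. Write $P_i=\colim_\lambda Q_\lambda$ with $Q_\lambda$ finite cell algebras of dimension $\le i$. The map $M'\to P_i$ is given by finitely many classes in $\pi_i(P_i)$, and these come from some $Q_\lambda$. By base change, $P_i\sslash M'$ is a filtered colimit of finite cell algebras of dimension $\le i+1$. So is $P_{i+1}$, by Lemma \ref{recognition}.
\end{proof}

\subsection{Cotangent complexes}
The cotangent complex commutes with filtered colimits and is perfect for compact algebras. If $C$ is an $R$-algebra and $I$ is a $C$-module, then a map $\L_{C/R}\to I[1]$ classifies a square-zero extension $C'\to C$ with fiber $I$. Lifts of an $R$-algebra map $B\to C$ to $C'$ correspond to nullhomotopies of the $B$-linear composite
\begin{equation}\label{obstruction}
\L_{B/R}\to\L_{C/R}\to I[1].
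\end{equation}
We also need the following connectivity estimate.

\begin{proposition}[{\cite[Proposition 25.3.6.1]{sag}}]\label{estimate}
Let $c\ge1$ and let $\varphi\colon C\to C'$ be a $c$-connective ring map. Then the map $\cofib(\varphi)\otimes_CC'\to\L_{C'/C}$ induced by the universal derivation is $(c+3)$-connective.
\end{proposition}

\begin{lemma}\label{tower}
Let $d\ge1$ and let $C\to A$ be a $d$-connective map of $R$-algebras. There is a tower of $R$-algebras $\cdots\to C_1\to C_0=A$ with limit $C$, in which $C_{n+1}\to C_n$ is a square-zero extension by a $(d+n)$-connective module $I_n$.
\end{lemma}

\begin{proof}
We construct the tower so that $C\to C_n$ is $(d+n)$-connective. This ensures that its limit is $C$. Suppose that $\varphi\colon C\to C_n$ is given, and put $c=d+n$ and $Q=\cofib(\varphi)$. The universal derivation $\delta$ is the composite
$$Q\to Q\otimes_CC_n\to\L_{C_n/C}.$$
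The first arrow has fiber $Q\otimes_C\fib(\varphi)$, which is $(2c+1)$-connective. The second arrow is $(c+3)$-connective by Proposition \ref{estimate}. As $c\ge1$, it follows that $\delta$ is $(c+2)$-connective. Since $Q$ is $(c+1)$-connective, $I_n=\L_{C_n/C}[-1]$ is $c$-connective.

Let $C_{n+1}$ be the square-zero extension classified by $\L_{C_n/R}\to\L_{C_n/C}=I_n[1]$. This map has a canonical nullhomotopy on $\L_{C/R}$, which lifts $\varphi$ to $C_{n+1}$. The induced map $\fib(\varphi)\to I_n$ is $\delta[-1]$. Hence $\fib(C\to C_{n+1})=\fib(\delta)[-1]$ is $(c+1)$-connective.
\end{proof}

\begin{lemma}[cf.\ {\cite[Theorem 2.7]{tang}}]\label{linear-slicing}
Let $M$ be an $A$-module, and let $S\subseteq\pi_0(A)$ be the multiplicative set generated by a subset $T$. If the $S^{-1}A$-module $S^{-1}M$ and the $A/r$-modules $M/r$ for $r\in T$ have tor-amplitude in $[0,d]$, then so does $M$.
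\end{lemma}

\begin{proof}
Call a classical module $N$ good if $\pi_i(M\otimes_AN)=0$ for $i>d$. Good modules are closed under extensions and filtered colimits. They include the modules killed by an element of $T$, and hence all $S$-torsion modules. They also include $S^{-1}N$ for every $N$. Let $N'$ be the image of $N\to S^{-1}N$. The quotient $S^{-1}N/N'$ is $S$-torsion, so $N'$ is good by the long exact sequence. The kernel of $N\to N'$ is also $S$-torsion, so $N$ is good.
\end{proof}

\section{Proofs of the main results}

We first deduce the corollaries of Theorem \ref{main}. Theorem \ref{tang} for $d\ge1$ follows at once from Theorem \ref{main} and Lemma \ref{linear-slicing}.

\begin{proof}[Proof of Corollary \ref{descent}]
In both cases we have a jointly faithfully flat family of maps $A\to A'$ such that each $\L_{A/R}\otimes_AA'$ has tor-amplitude in $[0,d]$. For a classical $\pi_0(A)$-module $N$, the module $N\otimes_AA'$ is classical. Hence $\pi_i(\L_{A/R}\otimes_AN)\otimes_{\pi_0(A)}\pi_0(A')=0$ for $i>d$ and all $A'$. So $\L_{A/R}$ has tor-amplitude in $[0,d]$, and Theorem \ref{main} applies.
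\end{proof}

\begin{proof}[Proof of Corollary \ref{quasisyntomic}]
Let $A$ be such a ring. By definition and base change, $A$ is quasisyntomic if and only if $\L_{(A/p)/\F_p}$ has tor-amplitude in $[0,1]$. Derived completion does not change $A/p$, so the ``if'' part is clear.

Conversely, let $A$ be quasisyntomic. Choose a surjection $G\to A[1/p]$ from a polynomial $\Z[1/p]$-algebra, and put $A^\circ=A\times_{A[1/p]}G$. The map $A^\circ\to A$ is surjective, and $p$ acts invertibly on its kernel. Thus $A^\circ/p=A/p$, and $A$ is the derived $p$-completion of $A^\circ$. Moreover $A^\circ[1/p]=G$. By Lemma \ref{linear-slicing}, $\L_{A^\circ/\Z}$ has tor-amplitude in $[0,1]$. Now apply Theorem \ref{main} to $\Z\to A^\circ$.
\end{proof}

\subsection{The lifting lemma}
Throughout this subsection, $R\to A$ is a ring map such that $\L_{A/R}$ has tor-amplitude in $[0,d]$. The first lemma kills one obstruction. It is essential that $B'$ does not depend on $N$.

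\begin{lemma}\label{killing}
Every map $B\to A$ from a compact $R$-algebra factors through a compact $R$-algebra $B'$ with the following property. For every $(d+1)$-connective $B'$-module $N$ and every $B'$-linear map $u\colon\L_{B'/R}\to N$, the $B$-linear composite $\L_{B/R}\to\L_{B'/R}\to N$ is nullhomotopic.
\end{lemma}

\begin{proof}
Let $E$ be the dual of the perfect $B$-complex $\L_{B/R}$. For a $B$-algebra $C$, put $E_C=E\otimes_BC$, so that $\map_B(\L_{B/R},N)=E_C\otimes_CN$ for all $C$-modules $N$. Truncating $E_C$ gives a fiber sequence
$$(\tau_{\ge-d}E_C)\otimes_C\L_{C/R}\to\map_B(\L_{B/R},\L_{C/R})\to(\tau_{<-d}E_C)\otimes_C\L_{C/R},$$
which is functorial in $C$. Denote the last term by $U(C)$, and let $\theta_C\in\pi_0U(C)$ be the image of the canonical map $\L_{B/R}\to\L_{C/R}$. The functor $U$ commutes with filtered colimits, because truncations, relative tensor products and cotangent complexes do.

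The complex $\tau_{<-d}E_A$ has finitely many nonzero homotopy groups, all in degrees $\le-d-1$. By the assumption on $\L_{A/R}$, the homotopy of $U(A)$ is therefore concentrated in degrees $\le-1$. In particular $\theta_A=0$. Writing $A$ as a filtered colimit of compact $B$-algebras, we find one of them, $B'$, with $\theta_{B'}=0$.

The canonical map $\L_{B/R}\to\L_{B'/R}$ then comes from a class in $\pi_0$ of the complex $(\tau_{\ge-d}E_{B'})\otimes_{B'}\L_{B'/R}$. So its composite with $u$ comes from a class in $\pi_0$ of $(\tau_{\ge-d}E_{B'})\otimes_{B'}N$. The latter complex is $1$-connective, so this class is zero.
\end{proof}

\begin{lemma}\label{lifting}
Assume $d\ge1$, and let $C\to A$ be a $d$-connective map of $R$-algebras. Then every map $B\to A$ from a compact $R$-algebra lifts to $C$.
\end{lemma}

\begin{proof}
Take the tower $(C_n)$ of Lemma \ref{tower}. We prove the following statement by induction on $n$:
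\begin{center}
$(*_n)$\quad every map from a compact $R$-algebra to $A$ lifts to $C_n$.
\end{center}
It is trivial for $n=0$. Assume $(*_n)$, and let $B\to A$ be given with $B$ compact. Choose $B\to B'\to A$ as in Lemma \ref{killing}, and use $(*_n)$ to lift $B'\to A$ to $C_n$. By (\ref{obstruction}), the obstruction to lifting $B\to B'\to C_n$ to $C_{n+1}$ is the composite
$$\L_{B/R}\to\L_{B'/R}\to\L_{C_n/R}\to I_n[1].$$
The last two arrows form a $B'$-linear map to a $(d+1)$-connective $B'$-module. Hence the obstruction vanishes, and $(*_{n+1})$ holds.

Now fix $B\to A$. Since $\L_{B/R}$ is perfect, there is an $e\ge0$ such that every map from $\L_{B/R}$ to an $e$-connective $B$-module is nullhomotopic. By $(*_e)$, there is a lift $B\to C_e$. For $n\ge e$ the module $I_n[1]$ is $e$-connective, so every map $B\to C_n$ lifts to $C_{n+1}$. Lifting successively, we obtain a map from $B$ to $\lim_nC_n=C$ over $A$.
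\end{proof}

\subsection{Proof of the main theorem}
We now prove Theorem \ref{main}.

(\ref{m-smooth})$\Rightarrow$(\ref{m-tor}). If $A=\colim_\lambda A_\lambda$ with each $A_\lambda$ being $d$-smooth, then for every classical $\pi_0(A)$-module $N$ we have $\L_{A/R}\otimes_AN=\colim_\lambda\L_{A_\lambda/R}\otimes_{A_\lambda}N$. This has no homotopy in degrees $>d$.

(\ref{m-tor})$\Rightarrow$(\ref{m-lift}). This is Lemma \ref{lifting}.

(\ref{m-lift})$\Rightarrow$(\ref{m-cell}). Take $P_d\to A$ as in Lemma \ref{skeleton}. Any map $B\to A$ with $B$ compact lifts to $P_d$. By compactness, the lift factors through a finite cell algebra of dimension $\le d$. Now apply Lemma \ref{recognition}.

(\ref{m-cell})$\Rightarrow$(\ref{m-smooth}). Finite cell algebras of dimension $\le d$ are $d$-smooth. \qed

\begin{remark}
The assumption $d\ge1$ enters only through Lemma \ref{tower}. For $d=0$, let $P\to A$ be a surjection of classical rings with kernel $I$. The same induction lifts $B\to A$ to $P/I^n$ for each $n$. But this tower gains no connectivity, and its limit is only a completion of $P$.
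\end{remark}

\subsection{The gluing lemma}
This subsection proves Theorem \ref{gluing}. All rings in it are classical, except for quotients by a single element. For a map $A\to A'$ and $f\in A$, the map $A/f\to A'/f$ is an isomorphism if and only if $f$ acts bijectively on the kernel and on the cokernel of $A\to A'$. In this case we have the following:
\begin{enumerate}
\item[(a)] Every element of $A'$ is congruent modulo $f^2A'$ to the image of an element of $A$.
\item[(b)] If $a\in A$ maps to $f^2\omega'$ with $\omega'\in A'$, then $a=f^2\omega$ for some $\omega\in A$ mapping to $\omega'$.
\end{enumerate}
Indeed, (a) holds because the cokernel is $f$-divisible. For (b), first lift $\omega'$ to $A$, which is possible because the cokernel has no $f$-torsion. Then correct the lift by an element of the kernel, which is $f$-divisible.

\begin{proof}[Proof of Theorem \ref{gluing}(\ref{g-formal})]
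Let $B\to A$ be a map from a finitely presented $R$-algebra. It suffices to factor it through an ind-smooth $R$-algebra $\Lambda$. We will construct $\Lambda$ over an auxiliary smooth base $D$ to which Theorem \ref{tang} applies.

\emph{Step 1. We may assume that some $b\in B$ maps to $f$ and that $B[1/b]$ is smooth over $R$.} Adjoin to $B$ a variable $b$ mapping to $f$. The map $B[b^{\pm1}]\to A[1/f]$ factors through a smooth $R$-algebra, which we present as $B[b^{\pm1}][z_1,\ldots,z_m]/(h_1,\ldots,h_s)$. After multiplying the $z_j$ by powers of $b$, their images in $A[1/f]$ lift to $A$, and we fix such lifts. After multiplying the $h_i$ by powers of $b$, they lie in $B[b][z]$ and map to $0$ in $A$. Now replace $B$ by $B[b][z]/(h_1,\ldots,h_s)$.

\emph{Step 2. Construction of $D$.} The map $B\to A'$ factors through a smooth $R$-algebra $P$, which can be taken standard smooth \cite[\texttt{07CH}, \texttt{07CI}]{stacks}. After adding one variable and one equation, we have
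$$P=R[x_0,\ldots,x_n]/(g_1,\ldots,g_c),$$
where $x_0$ is the image of $b$ and the matrix $(\partial g_i/\partial x_j)$ has rank $c$ at every prime of $P$. Put
$$D=R[y_0,\ldots,y_n,w_1,\ldots,w_c]/(g_i(y)-y_0^2w_i)_{1\le i\le c},\qquad t=y_0\in D.$$
The Jacobian matrix of this presentation has rank $c$ at every prime of $D$: use the variables $w_i$ where $t\ne0$, and the variables $y_j$ where $t=0$. So $D$ is smooth over $R$.

Put $P'=P[v_0,\ldots,v_n][1/u]$ with $u=1+bv_0$, and put $\tilde x_j=x_j+b^2v_j$. Note that $\tilde x_0=ub$. By Taylor expansion, $g_i(\tilde x)=b^2W_i$ for some $W_i\in P[v]$ with
$$W_i\equiv\sum_j\frac{\partial g_i}{\partial x_j}v_j\pmod{b^2}.$$
Hence $y_j\mapsto\tilde x_j$ and $w_i\mapsto u^{-2}W_i$ define a map $D\to P'$.

This map is smooth at every prime of $P'$ containing $t$, or equivalently containing $b$. To see this, let $\kappa$ be the residue field at such a prime. As both algebras are smooth over $R$, it suffices to check that $\Omega_{D/R}\otimes\kappa\to\Omega_{P'/R}\otimes\kappa$ is injective. The source is the direct sum of $(\bigoplus_j\kappa\,\d y_j)/(\d g_1,\ldots,\d g_c)$ and $\bigoplus_i\kappa\,\d w_i$. The first summand maps isomorphically onto the subspace $\Omega_{P/R}\otimes\kappa$. Modulo this subspace, the $\d w_i$ map to the linearly independent elements $\sum_j(\partial g_i/\partial x_j)\,\d v_j$. This proves the injectivity. Consequently $D/t^e\to P'/t^e$ is smooth for every $e\ge1$.

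\emph{Step 3. Mapping $D$ to $A$.} Extend $P\to A'$ to $P'$ as follows. Send $v_0$ to $0$, so that $u\mapsto1$, and put $a_0=f$. For $j\ge1$, use (a) to choose the image of $v_j$ so that $\tilde x_j$ maps to the image of some $a_j\in A$. Then $g_i(a)\in A$ maps to $f^2$ times the image of $W_i$. By (b), $g_i(a)=f^2\omega_i$ for some $\omega_i\in A$ with the same image in $A'$ as $W_i$. So $y_j\mapsto a_j$ and $w_i\mapsto\omega_i$ define a map $D\to A$, and the composites $D\to A\to A'$ and $D\to P'\to A'$ agree.

\emph{Step 4. Construction of $\Lambda$.} Choose a polynomial $P'$-algebra $P''$ with a surjection onto $A'$, and put $\Lambda'=A\times_{A'}P''$. Both $B$ and $D$ map to $\Lambda'$. In $\Lambda'$ we have $t=(1,u)\,b$, and $(1,u)$ is a unit. The projection $\Lambda'\to P''$ has the same kernel and cokernel as $A\to A'$, and $t$ acts on them as $f$. Therefore $\Lambda'/t^e=P''/t^e$, which is ind-smooth over $D/t^e$ by Step 2.

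Next choose a polynomial algebra $G$ over $B[1/b]\otimes_RD[1/t]$ with a surjection onto $\Lambda'[1/t]=\Lambda'[1/b]$, and put
$$\Lambda=\Lambda'\times_{\Lambda'[1/t]}G.$$
Again both $B$ and $D$ map to $\Lambda$. The map $\Lambda\to\Lambda'$ is surjective, and $t$ acts invertibly on its kernel. So $\Lambda/t^e=\Lambda'/t^e$ is ind-smooth over $D/t^e$ for every $e$. Moreover $\Lambda[1/t]=G$ is ind-smooth over $D[1/t]$ by Step 1. By Theorem \ref{tang} with $d=0$, the algebra $\Lambda$ is ind-smooth over $D$, and hence over $R$. The given map factors as $B\to\Lambda\to\Lambda'\to A$.
\end{proof}

Write $A^h_{\mathfrak{a}}$ for the Henselization of $A$ along an ideal $\mathfrak{a}$.

\begin{lemma}\label{henselian}
Let $A$ be an $R$-algebra and let $\mathfrak{a}=(f_1,\ldots,f_m)\subseteq A$. If $A^h_{\mathfrak{a}}$ and all the $A[1/f_i]$ are ind-smooth over $R$, then so is $A$.
\end{lemma}

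\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $A'=A^h_{(f_1)}$ and $\mathfrak{b}=(f_2,\ldots,f_m)A'$. Each $A'[1/f_i]$ is ind-\'etale over $A[1/f_i]$, hence ind-smooth over $R$. The ring $(A')^h_{\mathfrak{b}}$ is Henselian along $\mathfrak{b}$, and its quotient $A'/\mathfrak{b}$ is Henselian along $f_1$. So it is Henselian along $\mathfrak{a}$ \cite[\texttt{09XD}]{stacks}, and thus equals $A^h_{\mathfrak{a}}$. By induction, $A'$ is ind-smooth over $R$. The map $A\to A'$ is flat and induces an isomorphism $A/(f_1)\to A'/(f_1)$, so it also induces an isomorphism $A/f_1\to A'/f_1$. Now apply Theorem \ref{gluing}(\ref{g-formal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gluing}(\ref{g-nis})]
We use the definition of \cite[\S B.4]{sag}. That is, $A\to A'$ is \'etale, and there are $f_1,\ldots,f_n\in A$ generating the unit ideal such that each map $A\to(A/(f_1,\ldots,f_{i-1}))[1/f_i]$ factors through $A'$. We use induction on $n$. If $n=0$, then $A=0$.

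For $i<n$, the elements $f_1,\ldots,f_i$ exhibit $A[1/f_i]\to A'[1/f_i]$ as a Nisnevich cover. So $A[1/f_i]$ is ind-smooth by induction. Put $\mathfrak{a}=(f_1,\ldots,f_{n-1})$. As $f_n$ is invertible modulo $\mathfrak{a}$, there is an $A$-algebra map $A'\to A/\mathfrak{a}$. It lifts to a map $A'\to A^h_{\mathfrak{a}}$, which is ind-\'etale. Hence $A^h_{\mathfrak{a}}$ is ind-smooth, and Lemma \ref{henselian} applies.
\end{proof}

\subsection{The rationality problem}
This subsection proves Theorem \ref{rationality}. All rings in it are classical.

\begin{proof}[Proof of Theorem \ref{rationality}(\ref{r-rational})]
Let $F=k(x_1,\ldots,x_n)$. Every finite subset of $A_F$ lies in a subalgebra $B$ generated by finitely many elements $\phi_jt^{\gamma_j}$ with $\phi_j\in F$ and $\gamma_j>0$. It suffices to factor the inclusion $B\to A_F$ through a polynomial algebra.

Choose an integer $c\ge1$ such that all $N_j=c\gamma_j$ are integers, and put $\tau=t^{1/c}$. Embed $F$ in $k(y_0,\ldots,y_n)$ by $x_i=y_i/y_0$. Write $\phi_j=G_j/G$, where $G$ and the $G_j$ are homogeneous polynomials in $y$ of a common degree $e$. The $F$-algebra map
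$$F[\tau]\to k(y_0,\ldots,y_n)[w],\qquad\tau\mapsto wG,$$
sends $\phi_j\tau^{N_j}$ to $G_jG^{N_j-1}w^{N_j}$. So it restricts to a map $B\to k[y_0,\ldots,y_n,w]$. Put $s=\tau^{1/(e+1)}$, and define $k[y_0,\ldots,y_n,w]\to A_F$ by
$$y_0\mapsto s,\qquad y_i\mapsto x_is\quad(1\le i\le n),\qquad w\mapsto G(1,x)^{-1}s.$$
This sends $G_jG^{N_j-1}w^{N_j}$ to $\phi_js^{(e+1)N_j}=\phi_j\tau^{N_j}$. Hence the composite is the inclusion of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rationality}(\ref{r-obstruction})]
Let $\Spec k[b_1,\ldots,b_m]\subseteq X$ be a nonempty affine open subset, with $b_i\in F$. Put $B=k[t,tb_1,\ldots,tb_m]\subseteq A_F$. The inclusion of $B$ factors through a smooth $k$-algebra $P$. The image of $P$ lies in $k+\tau F[\tau]$ for some $\tau=t^{1/c}$. So we obtain a map $\alpha\colon\mathbb{A}^1_F\to Y$, where $Y$ is a connected component of $\Spec P$, and the point $\alpha(0)$ factors through a $k$-point of $Y$.

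Since $b_i\in B[1/t]$, the open subset $Y[1/t]$ maps to $X$. This subset contains $\alpha(1)$, which maps to the generic point $\Spec F\to X$. We thus have a rational map to the proper variety $X$ from a smooth variety with a $k$-point. The Lang--Nishimura lemma \cite{nishimura} gives $X(k)\ne\varnothing$.

We now use three standard facts about Brauer groups in characteristic $0$ \cite{cts}:
\begin{itemize}
\item removing a closed subset of codimension $\ge2$ from a smooth variety does not change its Brauer group;
\item $\Br(\mathbb{A}^1_F)=\Br(F)$;
\item $\Br(X)\to\Br(F)$ is injective.
\end{itemize}
Let $\xi\in\Br(X)$. As $X$ is proper, the map $Y[1/t]\to X$ extends to an open subset of $Y$ whose complement has codimension $\ge2$. So the pullback of $\xi$ extends to a class $\xi_Y\in\Br(Y)$. The class $\alpha^*\xi_Y$ has the same value in $\Br(F)$ at $0$ and at $1$. Its value at $1$ is the image of $\xi$, and its value at $0$ comes from $\Br(k)$. Hence $\xi$ comes from $\Br(k)$.
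\end{proof}

\begin{proof}[Proof of Theorem \ref{rationality}(\ref{r-flat})]
For a nonzero $k$-algebra $E$, let $\m_E\subseteq A_E$ be the part of positive degree. It is an idempotent ideal. It is also flat, being the increasing union of the free modules $t^\epsilon A_E$ as $\epsilon\to0$.

Choose a purely transcendental extension $K\subseteq F$ of $k$ with $F/K$ finite. By part (\ref{r-rational}), $\L_{A_K/k}$ is flat, so it suffices to show that $\L_{A_F/A_K}=0$. A $K$-basis of $F$ containing $1$ exhibits $A_F$ as the direct sum of $A_K$ and copies of $\m_K$. Hence $A_F$ is flat over $A_K$. Since $\m_K\otimes_{A_K}\m_K=\m_K$, we also get
$$C:=A_F\otimes_{A_K}A_F=A_{F\otimes_KF}.$$
As $F/K$ is separable, $F\otimes_KF=F\times F'$, with multiplication being the first projection. The kernel $J=\bigoplus_{\gamma>0}F't^\gamma$ of $C\to A_F$ is idempotent. It is a direct summand of $\m_{F\times F'}$, so it is flat over $C$. Thus the derived tensor product of $A_F$ with itself over $C$ is $A_F$, which forces $\L_{A_F/C}=0$. Finally, $\L_{A_F/C}=\L_{A_F/A_K}[1]$.
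\end{proof}

\subsection{Perfect rings}
This subsection proves Proposition \ref{perfect}. All rings in it are classical.

\begin{lemma}\label{nilpotent}
Let $C$ be a Noetherian ring without embedded primes, and let $f\in C$. There is an $h\in C$ such that $f+uh$ is a nonzerodivisor in the polynomial ring $C[u]$, and $f$ is nilpotent in $C[u]/(f+uh)$.
\end{lemma}

\begin{proof}
Choose $N$ such that $f^N$ vanishes in $C_{\mathfrak{p}}$ for every minimal prime $\mathfrak{p}$ containing $f$. By prime avoidance, there is an $h$ outside all these primes with $hf^N=0$. Then $f+uh$ lies in no associated prime of $C[u]$, and $f^{N+1}=f^N(f+uh)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perfect}]
Let $A$ be perfect and nonzero, and let $\varphi\colon B\to A$ be a map with $B=P/(f_1,\ldots,f_r)$, where $P$ is a finitely generated polynomial $\F_p$-algebra. Put $C_0=P$, and use Lemma \ref{nilpotent} to define $C_i=C_{i-1}[u_i]/(f_i+u_ih_i)$ successively. Each $C_i$ is the quotient of a polynomial ring by a regular sequence, so it has no embedded primes and the lemma continues to apply. Sending all the $u_i$ to $0$ gives a $P$-algebra map $C_r\to B$.

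Choose a power $q$ of $p$ such that all the $f_i^q$ vanish in $C_r$. Then $a\mapsto a^q$ defines a map $B\to C_r$, and its composite with $C_r\to B$ is the $q$-power Frobenius of $B$. Since $A$ is perfect, $\varphi$ factors through this Frobenius, and hence through $C_r$. The classical form of Lemma \ref{recognition} finishes the proof.
\end{proof}

\begin{thebibliography}{Stacks}

\bibitem[AM72]{am} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[And74]{andre} M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem[Avr99]{avramov} L. L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. \textbf{150} (1999), 455--487.

\bibitem[BMS19]{bms} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

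\bibitem[\v{C}S24]{cs} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024), 51--180.

\bibitem[CTS21]{cts} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[GR03]{gr} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[HA]{ha} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[HTT]{htt} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[Laz69]{lazard} D. Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.

\bibitem[Nis55]{nishimura} H. Nishimura, \emph{Some remarks on rational points}, Mem. Coll. Sci. Univ. Kyoto Ser. A \textbf{29} (1955), 189--192.

\bibitem[Pop86]{popescu} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

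\bibitem[Pop19]{popescu-valuation} D. Popescu, \emph{N\'eron desingularization of extensions of valuation rings}, with an appendix by K. \v{C}esnavi\v{c}ius, arXiv:1910.09123.

\bibitem[Pop26]{popescu-ci} D. Popescu, \emph{Extension of valuation rings as limits of complete intersection algebras}, arXiv:2609.00767.

\bibitem[SAG]{sag} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[Stacks]{stacks} The Stacks Project Authors, \emph{Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tan24]{tang} L. Tang, \emph{Slicing criterion for ind-smooth ring maps}, arXiv:2404.17988.

\bibitem[Wal65]{wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
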